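\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\overline{p}}
\newcommand{\q}{\overline{q}}
\newcommand{\tp}{\overline{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\prg}[1]{\par\bigskip\refstepcounter{subsection}\noindent{\bf\thesubsection\ #1.}}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
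\newtheorem{Theorem}[Proposition]{Theorem}

\title{\Large\bf A short proof of duality and finiteness\\ for the BIC of an abelian isometric action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be the orbit foliation of an abelian Lie group of isometries of a compact manifold $M$. Saralegi-Aranguren and Wolak showed that its basic intersection cohomology $\IH^*_{\p}(M/\F)$ has finite dimension and, for $M$ oriented, satisfies Poincar\'e duality. We give a short proof, valid for all perversities. Duality is checked near one orbit at a time, by induction on $\dim M$. Finiteness then follows by linear algebra.
\end{abstract}

\bigskip

Let an abelian Lie group $G$ act by isometries on a compact manifold $M$. The connected components of the orbits form a singular foliation $\F$, which has a basic intersection cohomology (BIC) $\IH^*_{\p}(M/\F)$ for each perversity $\p$. It is proved in \cite{SW1} that these spaces have finite dimension and that, when $M$ is oriented, complementary perversities give dual spaces. We reprove both results (Theorems \ref{dual} and \ref{finite}) with the same definitions and the same pairing. As in \cite{SW1}, the duality also covers tame actions on non-compact manifolds.

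The almost free case goes back to \cite{ESH,EH,Se}, and for compact $G$ the duality corresponds to that of Goresky and MacPherson \cite{GM}. The proof in \cite{SW1} starts from the theory of regular riemannian foliations. It runs two nested Mayer--Vietoris inductions, one on the depth of the stratification and one on the orbit types inside a stratum, each with its own blow-up. This is done for finiteness and then again for duality. The later extension to non-abelian groups \cite{SW2,SW3}, which we do not treat, follows the same plan.

Three observations replace that plan. Let $K$ be the closure of $G$.
\begin{itemize}
\item[-] The pairing is a morphism of complexes of fine sheaves on $M/K$. So it is enough to study a tube $K\times_H V$ around a single orbit.
\item[-] Since $K$ is abelian, the exponential map unrolls the tube into a foliated product $\fm\times V$. Invariant forms have constant coefficients along $\fm$, so the tube reduces to the slice $V$ at the level of complexes.
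\item[-] On a compact manifold, duality in both directions makes the BIC equal to its algebraic bidual. This forces its dimension to be finite.
\end{itemize}
We use no theorem on riemannian foliations or intersection homology, and no lemma of \cite{SW1}. We do take from \cite{SW1} the definitions, the idea of a tangent volume form, and the form of the answers in the local calculations. Checking duality on stalks is classical, and is the method of \cite{GM}. The iterated blow-up is standard (see \cite{AM}); it is used to define intersection forms in \cite{Sa}, and here it only serves to describe perverse forms. The bidual argument is folklore in de Rham theory.

Sections 1 and 2 describe the geometry, Section 3 contains the local calculations, and Section 4 proves the two theorems. Manifolds are smooth, Hausdorff and second countable, and $m=\dim M$. They have no boundary unless they come from a blow-up or have an explicit half-open interval as a factor.

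\section{Conical foliations and their unfolding}

\prg{Conical charts}
A singular foliation $\F$ of $M$ is \emph{conical} if each point is the centre $\varphi(0,0)$ of a \emph{conical chart}, that is, of a foliated diffeomorphism onto an open subset
\[
\varphi\colon(\R^{m-n}\times D^n,\mathcal H\times c\G)\longrightarrow(U,\F).
\]
Here $\mathcal H$ is a foliation by parallel affine subspaces, $D^n$ is the open unit ball, and $\G$ is a conical foliation of $\Sp=\Sp^{n-1}$ with no leaf of dimension $0$. The leaves of $c\G$ are the origin and the sets $tL$, for $L\in\G$ and $0<t<1$.

The centres of the charts with $n=0$ form a dense open set $R=R_M$, the \emph{regular part}. Let $\Sigma_j$ be the set of points outside $R$ whose leaf has dimension $j$. The components of the $\Sigma_j$ are the \emph{singular strata}.

\prg{The unfolding}
Let $Z$ be closed in a manifold with corners $X$. Suppose that near $Z$ the pair $(X,Z)$ is locally $(B\times\R^n,B\times\{0\})$, with $B$ a manifold with corners. The radial blow-up $[X;Z]$ replaces $B\times\R^n$ by $B\times\Sp^{n-1}\times[0,\infty[$, using polar coordinates. We recall why it does not depend on the coordinates. A change of coordinates $(f_1,f_2)$ has $f_2(y,0)=0$. Hence $f_2(y,t\theta)=t\,h(y,\theta,t)$ with $h$ smooth and nowhere zero, and the change lifts to the smooth map $(f_1,h/|h|,t|h|)$.

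Put $M_0=M$ and $M_{j+1}=[M_j;Z_j]$, where $Z_j$ is the closure of $\Sigma_j$ in $M_j$. (The earlier steps do not alter $M$ near $\Sigma_j$.) The last space $\wt M$, with its proper projection $\pi\colon\wt M\to M$, is the \emph{unfolding}.

\begin{Proposition}\label{unf}
These blow-ups are defined, and $\wt M$ is a manifold with corners with interior $R$. Over a conical chart with $n>0$, polar coordinates give
\begin{equation}\label{chart}
\pi^{-1}(U)=\R^{m-n}\times\wt\Sp\times[0,1[.
\end{equation}
\end{Proposition}

\begin{proof}
We argue in a chart, by induction on $m$. Put $a=\dim\mathcal H$. The set $\Sigma_j\cap U$ is empty for $j<a$, equals $\R^{m-n}\times\{0\}$ for $j=a$, and equals $\R^{m-n}\times\Sigma_{j-a}(\Sp)\times{]0,1[}$ for $j>a$. So the first non-trivial step produces $\R^{m-n}\times\Sp\times[0,1[$. The following steps are those of $\Sp$, multiplied by the two other factors.
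\end{proof}

The construction uses only $\F$. It therefore commutes with restriction to open sets, with foliated diffeomorphisms, and with products by regularly foliated manifolds.

For a singular stratum $S$, let $\partial_S$ be the set of boundary points of $\wt M$ that lie over $S$ and are not corners. In a chart centred on $S$ we have $\partial_S=\R^{m-n}\times R_\Sp\times\{0\}$, and $\pi\colon\partial_S\to S$ is the first projection. Vectors tangent to its fibres are called \emph{vertical}. The $\partial_S$ partition the boundary of $\wt M$ minus its corners.

\section{Abelian isometric actions}

\prg{Tame triples}\label{triples}
The induction needs a class of actions that is stable under passing to slices. A \emph{tame triple} $(M,K,\g)$ consists of
\begin{itemize}
\item[-] a compact abelian Lie group $K$ acting smoothly on a manifold $M$, and
\item[-] a subspace $\g$ of its Lie algebra $\fk$, such that the isotropy algebra $\g_x\subset\g$ vanishes for $x$ in a dense set.
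\end{itemize}
Neither $K$ nor $M$ has to be connected. The triple is \emph{oriented} if $M$ carries a $K$-invariant orientation. Let $\F$ be the foliation by the orbits of $\exp\g$. We write $X_1,\dots,X_b$ for the vector fields given by a basis of $\g$, and $\ell=\ell_M=m-b$.

Let an abelian Lie group $G$ act by isometries on a compact connected manifold $M$. The isometry group is a compact Lie group \cite[Ch.~II]{Ko}. Replace $G$ by the image of its identity component in that group; this does not change $\F$. The closure $K$ of $G$ is a torus acting effectively, hence freely on a dense open set, by the principal orbit theorem \cite[IV.3]{Br}. So $(M,K,\g)$ is a tame triple, with $K$ connected and $\exp\g$ dense in $K$. The same holds, after dividing by the kernel of the action, for the \emph{tame actions} of \cite{SW1}. These are the actions on a connected manifold, compact or not, that extend to a compact abelian group.

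\prg{Tubes}\label{tubes}
Fix a tame triple and $x\in M$, and put $H=K_x$. By the slice theorem \cite[VI.2]{Br}, the orbit $Kx$ has a basis of invariant open neighbourhoods, called \emph{tubes}, equivariantly diffeomorphic to $T=K\times_HV$. Here $V$ is an orthogonal representation of $H$, which we identify with the fibre of $T\to K/H$ through $x$.

Let $\fh$ be the Lie algebra of $H$ and $\fa=\g\cap\fh$. Choose linear complements
\[
\g=\g'\oplus\fa,\qquad \fk=\fn\oplus\g'\oplus\fh,\qquad\text{and put}\quad\fm=\fn\oplus\g'.
\]
Let $E\subset V$ be the subspace killed by $\fa$, let $W=E^\perp$, and let $\Sp$ be the unit sphere of $W$. All three are $H$-invariant. Define
\[
\eps\colon\fm\times V\longrightarrow T,\qquad \eps(u,v)=[\exp u,v].
\]

\begin{Proposition}\label{flat}
{\rm(a)} The map $\eps$ is a local diffeomorphism, and the $K$-translates of its image cover $T$. It is foliated when $\fm$ is foliated by the cosets of $\g'$ and $V$ by the orbits of $\exp\fa$.

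{\rm(b)} The manifolds $V$, $W$ and $\Sp$ form tame triples with $(H,\fa)$. They are oriented if $M$ is, and then $H$ acts on $E$ through $SO(E)$.
\end{Proposition}

\begin{proof}
(a) The map $\eps$ covers the local diffeomorphism $\fm\to K/H$ and is a diffeomorphism on each fibre. Since $K$ is abelian,
\begin{equation}\label{equiv}
\eps(u+u',hv)=\exp(u')\,h\cdot\eps(u,v)\qquad(u'\in\fm,\ h\in H).
\end{equation}
So $\g'$ acts by translations of $\fm$, and $\fa$ acts on the factor $V$.

(b) The isotropy algebra of $[k,v]$ in $\g$ is $\fa_v$, which gives the density condition. If $M$ is oriented, $H$ preserves the orientation of $V$, because it acts trivially on $\fm$ in \eqref{equiv}. The weights of $\fa$ on $W$ are non-zero, so a generic $u\in\fa$ acts on $W$ by an invertible skew map. This map commutes with $H$. Thus $H$ preserves the symplectic form $\langle u\,\cdot,\cdot\rangle$, hence the orientation of $W$, and hence those of $E$ and $\Sp$.
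\end{proof}

The algebra $\fa$ fixes no point of $\Sp$. By induction on the dimension, restrictions of $\eps$ to open subsets of $(\fm\times E)\times W$ therefore give conical charts. So $\F$ is conical, with $R=\{x\mid\g_x=0\}$. Moreover $\wt V=E\times\wt W$, and $\wt W=[0,\infty[\,\times\,\wt\Sp$ if $W\neq0$.

\section{The basic intersection complex}

\prg{Perverse forms}
In \cite{SW1}, a \emph{perverse form} of $M\times[0,1[^s$ is a form on $R\times[0,1[^s$ subject to a recursive condition. If $\F$ is regular, there is no condition. Otherwise, in the polar coordinates of a conical chart, the form must extend to a perverse form of $(\R^{m-n}\times\Sp)\times[0,1[^{s+1}$. By \eqref{chart} and induction on $m$, this says exactly that the form extends smoothly to $\wt M\times[0,1[^s$. Thus \emph{the perverse forms of $M$ are the smooth forms on $\wt M$.}

The \emph{perverse degree} $\|\om\|_S$ is the vertical degree of the pull-back of $\om$ to $\partial_S$. It is $-\infty$ if this pull-back is zero. For $k\ge0$, we have $\|\om\|_S\le k$ if the pull-back is killed by contraction with any $k+1$ vertical vectors. Clearly $\|\alpha\wedge\beta\|_S\le\|\alpha\|_S+\|\beta\|_S$, and smooth forms on $M$ have perverse degree at most $0$.

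\prg{The complexes}\label{complexes}
Fix a tame triple. A \emph{perversity} $\p$ assigns an integer to each singular stratum, in a $K$-invariant way; the invariance is automatic if $K$ is connected. Two perversities are \emph{complementary} if $\p+\q=\tp$, where
\[
\tp(S)=\codim S-\dim\g_x-2\qquad(x\in S).
\]
In a chart centred on $S$, this is $n-\dim\G-2$. A perversity restricts to $T$, $V$, $W$ and $\Sp$. These restrictions preserve codimensions of strata and isotropy algebras, so they preserve complementarity.

Call a perverse form $\om$ \emph{admissible} if it is $K$-invariant, is killed by each $i_{X_j}$, and satisfies $\|\om\|_S\le\p(S)$ for all $S$. Let $A_{\p}(M)$ be the complex of the forms $\om$ such that $\om$ and $d\om$ are admissible. Let $A_{\p,c}(M)$ be the subcomplex of those whose support, taken in $M$, is compact. Both vanish outside the degrees $0,\dots,\ell$ and are stable under multiplication by invariant smooth functions. Moreover $A_{\p}\wedge A_{\q,c}\subset A_{\p+\q,c}$. We denote their cohomologies by $H^*_{\p}(M)$ and $H^*_{\p,c}(M)$.

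A basic form on $R$ is invariant under $\exp\g$, hence under its closure. So for the triples obtained from isometric or tame actions in \ref{triples}, these are exactly the complexes of \cite{SW1}, and
\begin{equation}\label{same}
H^*_{\p}(M)=\IH^*_{\p}(M/\F),\qquad H^*_{\p,c}(M)=\IH^*_{\p,c}(M/\F).
\end{equation}

\prg{Local calculations}
We keep the notation of \ref{tubes}. Let $Y$ be $V$, $W$ or $\Sp$, and let $F$ be a vector space or $[0,\infty[$, with coordinates $z$. Write a form on $F\times\wt Y$ as $\sum dz_I\wedge\om_I(z)$, where the $\om_I(z)$ are forms on $\wt Y$. The fields of $\fa$ and the vertical vectors of $F\times\partial_S$ have no component along $F$. Hence:
\begin{itemize}
\item[$(*)$] The form is killed by the fields of $\fa$, or has vertical degree at most $k$ on $F\times\partial_S$, if and only if every $\om_I(z)$ has the corresponding property on $\wt Y$. In particular, integrating the coefficients with respect to $z$ preserves these properties.
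\end{itemize}

We pass from $T$ to $V$, from $V$ to $W$, and from $W$ to $\Sp$. Below, $\fn^*=(\fm/\g')^*$, elements of $\Lambda\fm^*$ are constant forms on $\fm$, and pull-backs by projections are not written.

\begin{Proposition}\label{twist}
The map $\eps^*$ identifies the $K$-invariant perverse forms of $T$ with $\Lambda\fm^*\otimes\Omega(\wt V)^H$. It induces isomorphisms of complexes
\[
A_{\p}(T)\cong\Lambda\fn^*\otimes A_{\p}(V),\qquad A_{\q,c}(T)\cong\Lambda\fn^*\otimes A_{\q,c}(V).
\]
\end{Proposition}

\begin{proof}
A $K$-invariant form on $R_T=K\times_HR_V$ is determined by its values at the points of $R_V$. These values are arbitrary, subject to smoothness and $H$-invariance. By \eqref{equiv}, $\eps^*$ is therefore a bijection from $\Omega(R_T)^K$ onto $\Lambda\fm^*\otimes\Omega(R_V)^H$.

Write $\eps^*\om=\sum\xi_I\wedge\om_I$, with $(\xi_I)$ a basis of $\Lambda\fm^*$; the $\xi_I$ are closed. Being perverse and obeying the bounds $\p$ are local conditions, invariant under $K$. By Proposition \ref{flat}(a) and $(*)$, they hold for $\om$ if and only if they hold for all the $\om_I$. Next, $\om$ is killed by the fields of $\g'$ exactly when $\eps^*\om$ involves only $\Lambda\fn^*$. It is killed by those of $\fa$ exactly when the $\om_I$ are. Finally, $\supp\om=K\cdot\bigcup\supp\om_I$.
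\end{proof}

\begin{Proposition}\label{euclid}
Suppose that $H$ acts on $E$ through $SO(E)$. There is an invariant compactly supported top form $\mu$ on $E$, of integral $1$, such that $\alpha\mapsto\alpha$ and $\beta\mapsto\mu\wedge\beta$ induce isomorphisms
\[
H^i_{\p}(W)\cong H^i_{\p}(V),\qquad H^j_{\q,c}(W)\cong H^{j+\dim E}_{\q,c}(V).
\]
\end{Proposition}

\begin{proof}
Let $r$ be the restriction from $E\times\wt W$ to $\{0\}\times\wt W$, and let $\int_E$ be integration along $E$. Then $r\alpha=\alpha$ and $\int_E\mu\wedge\beta=\beta$. The two Poincar\'e lemmas \cite[\S4]{BT}, applied to each coordinate of $E$ in turn, give operators $L$ and $L_c$ with
\[
dL+Ld=1-r,\qquad dL_c+L_cd=1-\mu\wedge\textstyle\int_E .
\]
The second acts on compactly supported forms. Both are built from integrations in the variables of $E$ and multiplications by forms on $E$. Average their conjugates under $SO(E)$, and replace $\mu$ by its average. The identities persist, and the operators now commute with $H$. By $(*)$ they preserve admissible forms, as do $r$ and $\int_E$. The identities then show that $L$ preserves $A_{\p}(V)$ and that $L_c$ preserves $A_{\q,c}(V)$.
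\end{proof}

\begin{Proposition}\label{cone}
Suppose $W\ne0$, and let $p$, $q$ be the values of $\p$, $\q$ at the origin. Let $\chi(t)$ be a compactly supported function on $[0,\infty[$, equal to $1$ near $0$. Then
\[
H^i_{\p}(W)\cong\begin{cases}H^i_{\p}(\Sp)&i\le p\\ 0&i>p,\end{cases}
\qquad
H^{j+1}_{\q,c}(W)\cong\begin{cases}0&j\le q\\ H^j_{\q}(\Sp)&j>q,\end{cases}
\]
through $\alpha\mapsto\alpha$ and $\beta\mapsto d\chi\wedge\beta$, for closed forms $\alpha$, $\beta$ on $\wt\Sp$.
\end{Proposition}

\begin{proof}
Define $B_{\p}$ and $B_{\q,c}$ like $A_{\p}(W)$ and $A_{\q,c}(W)$, but with no bound at the origin. Write a form on $\wt W=[0,\infty[\,\times\,\wt\Sp$ as $\om=\om_0(t)+dt\wedge\om_1(t)$, and put
\[
r\om=\om_0(0),\qquad L\om=\int_0^t\om_1(s)\,ds,\qquad L_c\om=-\int_t^\infty\om_1(s)\,ds .
\]
Then $dL+Ld=1-r$ and $rL=0$, while $dL_c+L_cd=1$ on compactly supported forms. By $(*)$, and continuity at $t=0$, the map $r$ sends $B_{\p}$ to $A_{\p}(\Sp)$, and $L$, $L_c$ preserve $B_{\p}$, $B_{\q,c}$ respectively.

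For a complex $A$, let $\tau_pA$ be the subcomplex made of all elements of degree $<p$ and the cocycles of degree $p$. Every vector tangent to the face over the origin is vertical. So the bound at the origin on $\om$ and $d\om$ says that $r\om\in\tau_pA_{\p}(\Sp)$.

It follows that $L$ preserves $A_{\p}(W)$ and that $\tau_pA_{\p}(\Sp)\to A_{\p}(W)$ is a homotopy equivalence. This is the first formula. It also follows that
\[
0\longrightarrow A_{\q,c}(W)\longrightarrow B_{\q,c}\stackrel{r}{\longrightarrow}A_{\q}(\Sp)/\tau_qA_{\q}(\Sp)\longrightarrow0
\]
is exact; it is onto because $r(\chi\beta)=\beta$. The middle complex is acyclic, by $L_c$. So the connecting map $[\beta]\mapsto[d\chi\wedge\beta]$ is bijective, which is the second formula.
\end{proof}

\section{Duality and finiteness}

\prg{The pairing}
A \emph{tangent volume form} is a perverse $b$-form $\eta$ with $\eta(X_1,\dots,X_b)=1$. Changing the basis of $\g$ only rescales it by a constant.

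\begin{Lemma}\label{vol}
A tame triple has a $K$-invariant tangent volume form $\eta$. If the triple is oriented, then $\int_R\om\wedge\eta$ converges for $\om\in A^\ell_{\tp,c}(M)$ and does not depend on $\eta$. It vanishes if $\om\in dA^{\ell-1}_{\tp,c}(M)$.
\end{Lemma}

\begin{proof}
We construct $\eta$ by induction on $m$. The condition is affine, so an invariant partition of unity reduces us to a tube. If $W=0$, then $\fa=0$ and we put $\eta_V=1$. Otherwise, let $\eta_V$ be the pull-back to $\wt V$ of the form already constructed on $\wt\Sp$. Using Proposition \ref{twist}, define $\eta$ by
\begin{equation}\label{eta}
\eps^*\eta=\xi'\wedge\eta_V,
\end{equation}
where $\xi'$ is a suitably normalized constant volume form of $\g'=\fm/\fn$.

The form $\om\wedge\eta$ is smooth on $\wt M$ and has compact support there, so it is integrable. A top form on $R$ is determined by its image under $\iota=i_{X_b}\cdots i_{X_1}$. Since $\iota(\om\wedge\eta)=\pm\om$, the choice of $\eta$ does not matter.

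Now let $\gamma\in A^{\ell-1}_{\tp,c}(M)$. By invariance $\iota\,d\eta=\pm d\iota\eta=0$, so $\gamma\wedge d\eta=0$. Stokes' theorem on the manifold with corners $\wt M$ gives
\[
\int_Rd\gamma\wedge\eta=\sum_S\int_{\partial_S}\gamma\wedge\eta .
\]
In a chart, $\partial_S=\R^{m-n}\times R_\Sp$ carries the regular foliation $\mathcal H\times\G$, of codimension $\ell-1$. By continuity, vectors tangent to this foliation kill the pull-back of $\gamma$. So at each point the pull-back is a multiple of the product of the transverse volume elements of $\mathcal H$ and $\G$. That product has vertical degree $n-1-\dim\G=\tp(S)+1$. Hence the multiple is zero.
\end{proof}

For an oriented triple and complementary perversities, the formula
\[
P_M(\alpha,\beta)=\int_R\alpha\wedge\beta\wedge\eta
\]
therefore defines a linear map
\begin{equation}\label{P}
P_M\colon H^i_{\p}(M)\longrightarrow\Hom\big(H^{\ell-i}_{\q,c}(M),\R\big).
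\end{equation}
This is the pairing of \cite{SW1}. We say that $M$ \emph{satisfies duality} if \eqref{P} is bijective for all $i$ and all complementary $\p$, $\q$.

\prg{Poincar\'e duality}
We use one standard fact about sheaves \cite[II.3.5 and II.3.7]{Go}, the one behind de Rham's theorem. Consider a bounded exact complex of sheaves on a paracompact space. If each term is a module over a sheaf of rings having partitions of unity, then the complex of global sections is exact. The differentials need not be linear over the sheaf of rings.

\begin{Proposition}\label{glue}
An oriented tame triple satisfies duality if all its tubes do.
\end{Proposition}

\begin{proof}
The space $M/K$ is paracompact, and its sheaf $\mathcal C$ of invariant smooth functions has partitions of unity. For an invariant open set $U\subset M$, put
\[
\mathcal A^i(U)=A^i_{\p}(U),\qquad \mathcal D^i(U)=\Hom\big(A^{\ell-i}_{\q,c}(U),\R\big).
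\]
The differential of $\mathcal D$ is $d\lambda=(-1)^{i+1}\lambda\circ d$, and its restriction maps are dual to extension by zero. Clearly $\mathcal A^i$ is a sheaf of $\mathcal C$-modules on $M/K$. So is $\mathcal D^i$: functionals $\lambda_j$ on the $U_j$ that agree on overlaps have the unique common extension $\beta\mapsto\sum\lambda_j(\rho_j\beta)$, where $(\rho_j)$ is a subordinate invariant partition of unity.

By Lemma \ref{vol}, $\alpha\mapsto P_U(\alpha,\cdot)$ is a morphism of complexes $\mathcal A\to\mathcal D$. Since $\Hom(\cdot,\R)$ is exact, the map that it induces on the cohomology of sections over $U$ is \eqref{P} for $U$. By hypothesis, the mapping cone has exact sections over every tube. Tubes form a neighbourhood basis at each point of $M/K$, so the cone is exact on stalks. By the fact above, its complex of global sections is exact.
\end{proof}

\begin{Theorem}\label{dual}
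Every oriented tame triple satisfies duality. In particular, let $\F$ be defined by an isometric action of an abelian Lie group on a compact oriented manifold $M$, or by a tame action on any oriented manifold $M$. If $\ell=\codim\F$ and $\p+\q=\tp$, then $P_M$ is an isomorphism
\[
\IH^i_{\p}(M/\F)\cong\Hom\big(\IH^{\ell-i}_{\q,c}(M/\F),\R\big).
\]
\end{Theorem}

\begin{proof}
We use induction on $m$. By Proposition \ref{glue}, it suffices to treat a tube $T$. We take for $\eta$ the form \eqref{eta}. The signs below depend only on degrees and orientations.

\smallskip
(a) \emph{$W$ satisfies duality.} If $W=0$, both complexes are $\R$ and there is nothing to prove; this covers the case $m=0$. Otherwise $\Sp$ satisfies duality, because $\dim\Sp<m$. We have $\ell_W=\ell_\Sp+1$, and at the origin
\[
p+q=\dim W-\dim\fa-2=\ell_\Sp-1.
\]
Put $j=\ell_\Sp-i$. Then $i\le p$ if and only if $j>q$. By Proposition \ref{cone}, the spaces $H^i_{\p}(W)$ and $H^{\ell_W-i}_{\q,c}(W)$ both vanish when $i>p$. When $i\le p$, they are $H^i_{\p}(\Sp)$ and $H^j_{\q}(\Sp)$, and Fubini's theorem gives
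\[
P_W(\alpha,d\chi\wedge\beta)=\pm P_\Sp(\alpha,\beta).
\]

(b) \emph{$V$ satisfies duality.} This follows from (a), Proposition \ref{euclid} and the equality $P_V(\alpha,\mu\wedge\beta)=\pm P_W(\alpha,\beta)$.

\smallskip
(c) \emph{$T$ satisfies duality.} By Proposition \ref{twist}, the two cohomologies of $T$ are those of $V$ tensored with $\Lambda\fn^*$. Integration along the fibres of $T\to K/H$ gives
\[
P_T(\xi\wedge\alpha,\zeta\wedge\beta)=\pm\Big(\int_{K/H}\xi\wedge\zeta\wedge\xi'\Big)\,P_V(\alpha,\beta)
\qquad(\xi,\zeta\in\Lambda\fn^*).
\]
Here $\Lambda\fm^*$ is viewed as the space of invariant forms on $K/H$. Both sides are zero unless $\deg\xi+\deg\zeta=\dim\fn$, since otherwise $\xi\wedge\zeta=0$ or $\alpha\wedge\beta$ is basic of degree $>\ell_V$. The first factor is a perfect pairing on the finite dimensional space $\Lambda\fn^*$. So (c) follows from (b).

\smallskip
The second assertion follows from \eqref{same}, because a connected group $K$ preserves the orientation.
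\end{proof}

\prg{Finiteness}
No further geometry is needed.

\begin{Theorem}\label{finite}
Let $\F$ be defined by an isometric action of an abelian Lie group on a compact manifold $M$, orientable or not. Then $\IH^*_{\p}(M/\F)$ has finite dimension for every perversity $\p$.
\end{Theorem}

\begin{proof}
The action of $K$ lifts to the orientation double cover $M'$, and makes it a compact oriented tame triple. Give $M'$ the pulled back perversity. Averaging over the two sheets is a left inverse of the pull-back $A_{\p}(M)\to A_{\p}(M')$. So it suffices to show that $I=H^i_{\p}(M')$ has finite dimension.

Put $\q=\tp-\p$ and $J=H^{\ell-i}_{\q}(M')$. All supports are compact. By Theorem \ref{dual}, applied to $(\p,\q)$ and to $(\q,\p)$, one and the same pairing identifies $I$ with $J^*$ and $J$ with $I^*$. Hence every linear functional on $I^*$ is evaluation at an element of $I$.

Suppose that $I$ had an infinite basis, with coordinate functionals $e_s^*$. Their sum $\sigma\in I^*$ would not be a finite linear combination of them. Some functional on $I^*$ would then vanish on every $e_s^*$ but not on $\sigma$. It could not be an evaluation, since an element of $I$ with zero coordinates is zero. This contradiction proves the theorem.
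\end{proof}

\end{document}
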